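\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Pfrak}{\mathfrak{P}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[No minimal non $\sigma$-scattered orders]{A short proof that there may be no minimal non $\sigma$-scattered linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35; Secondary: 03E05, 03E57, 06A05}
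\keywords{linear order, proper forcing, $\sigma$-scattered, weak diamond}

\begin{abstract}
We give a simpler proof of a theorem of Lamei Ramandi and Moore: given a supercompact cardinal,
some forcing extension satisfies CH and has no minimal non $\sigma$-scattered linear order.
The conclusion is derived from CH and a single forcing axiom.
The suborders supplied by this axiom carry their own witnesses to being non $\sigma$-scattered,
so there is no need to reflect Dedekind completions or to keep the iteration from adding branches to $\omega_1$-trees.
Beyond textbook material, the proof uses only the weak diamond principle and Shelah's theorem on iterations which add no reals.
\end{abstract}

\maketitle

\section{Introduction}

In the course of settling Fra\"iss\'e's conjecture on countable order types, Laver proved the following theorem.

\begin{thm}\cite{Laver}
In any infinite sequence of $\sigma$-scattered linear orders, some term embeds into a later term.
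\end{thm}

\noindent
Here an order is \emph{scattered} if the rationals do not embed into it, and \emph{$\sigma$-scattered}
if countably many scattered suborders cover it.

Laver also asked what happens beyond this class.
Call a linear order \emph{minimal} if it is non $\sigma$-scattered and embeds into each of its non $\sigma$-scattered suborders.
A minimal order could be adjoined to Laver's class, along with its suborders, without spoiling his theorem.
In Baumgartner's model \cite{Baum73}, every set of $\aleph_1$ reals is minimal.
Under the Continuum Hypothesis (CH), an argument of Dushnik and Miller \cite{DM} shows that no set of reals is.
Our subject is the following theorem of Lamei Ramandi and Moore, which excludes all minimal orders at once.

\begin{thm}\cite{LRM}\label{main}
Given a supercompact cardinal, one can force CH together with the statement that no linear order is minimal with
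respect to being non $\sigma$-scattered.
\end{thm}

\noindent
Cummings, Eisworth and Moore \cite{CEM} later showed that some large cardinal hypothesis is necessary, and that
$\diamondsuit$ yields a minimal order.
Any proof must therefore produce a model of CH in which $\diamondsuit$ fails.

The proof in \cite{LRM} builds on two earlier papers.
Moore \cite{Moore07} showed that CH and a uniformization principle $(\mathrm{A})$ exclude minimal Aronszajn lines,
and that these hypotheses are jointly consistent; Soukup \cite{Soukup} has since given another forcing construction for this case.
Ishiu and Moore \cite{IM} attached an invariant to each linear order, and characterized both the $\sigma$-scattered orders and
the orders containing a real or Aronszajn type.
To combine these results, \cite{LRM} introduces two further axioms, $(\dagger)$ and $(*)$.
The second reflects a given order to a suborder of size $\aleph_1$ together with all the cuts of that suborder.
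Its consistency rests on a lemma that Moore's posets add no branches to $\omega_1$-trees, and on a second iteration theorem
which preserves this property.

We will use an ordinary forcing axiom instead.
Let $\Pfrak$ be the class of posets which consist of a $\sigma$-closed poset, possibly followed by one of Moore's posets;
precise definitions are given in Section \ref{prelim}.

\begin{thm}\label{axiomatic}
CH and $\FA^+(\Pfrak)$ together imply that there is no minimal non $\sigma$-scattered linear order.
\end{thm}

A suborder obtained from a forcing axiom may have cuts which the forcing never saw, and these might make it $\sigma$-scattered.
This is the danger which $(*)$ removes.
The point of the present proof is that the danger does not arise if the suborder is chosen well.
We divide orders into two kinds.
For the first kind, a $\sigma$-closed poset produces a suborder in which a single use of elementarity shows that the unseen cuts are harmless.
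For the second kind, we make the suborder uniformize a ladder system coloring which cannot be uniformized on $\omega_1$.
Such a suborder contains no monotone $\omega_1$-sequence, since one would yield a uniformization on $\omega_1$.
As a result we need neither $(\dagger)$ nor $(*)$, neither the branch lemma nor the second iteration theorem,
and neither the invariant of \cite{IM} nor its characterization of real and Aronszajn suborders.

Much of what remains is adapted from earlier work, although we prove all that we need from \cite{IM}, \cite{LRM} and \cite{Moore07}.
Capturing is due to Ishiu and Moore, Lemmas \ref{scattered} and \ref{converse} are forms of their characterization of
$\sigma$-scattered orders, and our two kinds of orders are modeled on their internal and external points.
The suborders in Proposition \ref{tame_case} are akin to their amenable orders.
The density argument there follows \cite{MRP}, and thinning along a stationary set, used in both \cite{IM} and \cite{LRM},
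goes back to \cite{Baum76}.
Playing uniformization on a tree against weak diamond is Moore's idea \cite{Moore07}; see also \cite{AS}.
The poset of Section \ref{consistency} is a variant of his, and it uses Shelah's method of promises \cite[V.6]{Shelah}.

Section \ref{prelim} collects the facts about linear orders and forcing which we need.
Theorem \ref{axiomatic} is proved in Section \ref{analysis}.
Section \ref{consistency} shows that its hypotheses can be forced, which gives Theorem \ref{main}.
Two questions are recorded in Section \ref{questions}.

\section{Preliminaries}\label{prelim}

A \emph{model} is a countable elementary submodel $M$ of $H(\chi)$, where $\chi$ is a regular cardinal much larger than the
objects under discussion. We write $\delta_M = M \cap \omega_1$.
``Almost all'' means all but finitely many.

We use two classical facts about linear orders.
By Hausdorff's theorem \cite{Hausdorff}, scattered orders can be ranked by ordinals so that each one with more than one point is a
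well ordered or reverse well ordered sum of scattered orders of smaller rank.
Also, a sum of $\sigma$-scattered orders indexed by a $\sigma$-scattered order is $\sigma$-scattered.

\begin{defn}
A \emph{cut} of a linear order $L$ is a downward closed subset of $L$.
For $x \in L$ put $\hat x = \{y \in L : y < x\}$.
The \emph{trace} of $x$ on a set $Z$ is $\hat x \cap Z$.
We say that $Z$ \emph{captures} $x$ (in $L$, via $z$) if $z \in Z$ is a cut of $L$ and $z \cap Z = \hat x \cap Z$.
\end{defn}

A model containing $L$ captures each of its own elements $x \in L$ via $\hat x$.
Reversing the order does not change which points it captures.

\begin{lem}\label{embedding}
Let $f : K \to L$ be an embedding, and let $M$ be a model containing $K$, $L$ and $f$ which does not capture $x \in K$. Then:
\begin{enumerate}
\item $M$ does not capture $f(x)$;
\item a point $y \in L \cap M$ is below $f(x)$ if and only if $y < f(a)$ for some $a \in \hat x \cap M$.
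\end{enumerate}
\end{lem}

\begin{proof}
If $M$ captured $f(x)$ via $z$, it would capture $x$ via $f^{-1}[z]$.
If $y < f(x)$ and there were no $a$ as in (2), then $M$ would capture $x$ via $\{a \in K : f(a) \leq y\}$.
The other implication in (2) is trivial.
\end{proof}

\begin{lem}\label{scattered}
If $X \subseteq L$ is $\sigma$-scattered, then a model $M$ containing $X$ and $L$ captures, in $L$, every $x \in X$.
\end{lem}

\begin{proof}
Since $x$ lies in a scattered subset of $X$ which belongs to $M$, we may assume that $X$ is scattered and argue by induction on its rank.
If $X = \{x\}$, then $x \in M$.
Otherwise, after reversing $L$ if necessary, write $X$ in $M$ as a well ordered sum $\sum_{k<\gamma} X_k$ of orders of smaller rank.
Let $x \in X_i$.
If $i \in M$, the inductive hypothesis applies to $X_i$.
If not, let $j$ be the least ordinal in $M$ above $i$, and let $z \in M$ be the downward closure of $\bigcup_{k<j} X_k$ in $L$.
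Clearly $\hat x \subseteq z$.
Each $y \in z \cap M$ is at most some element of an $X_k$ with $k \in M \cap j$; then $k < i$, so $y < x$.
Thus $M$ captures $x$ via $z$.
\end{proof}

An order is \emph{short} if it contains neither $\omega_1$ nor its reverse.

\begin{lem}\label{short}
If $L$ is short, then a model $M$ containing $L$ captures only those points which belong to $M$.
Hence an uncountable short order is not $\sigma$-scattered.
\end{lem}

\begin{proof}
Suppose $M$ captures $x$ via $z$.
As $L$ is short, $z$ has a countable cofinal subset and $L \setminus z$ has a countable coinitial subset, and these can be taken inside $M$.
All points of $z \cap M$ are below $x$, so $x \notin z$.
Hence some $a \in (L \setminus z) \cap M$ satisfies $a \leq x$.
Since $a \notin \hat x$, we have $x = a \in M$.
The last assertion follows from Lemma \ref{scattered}.
\end{proof}

We need the converse of Lemma \ref{scattered} only for minimal orders.

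\begin{lem}\label{converse}
If $L$ is minimal and $a \in H(\chi)$, then some model containing $L$ and $a$ fails to capture some point of $L$.
\end{lem}

\begin{proof}
Suppose not.
Then every $M \prec H(\chi)$ containing $L$ and $a$, whatever its size, captures every $x \in L$.
Indeed, take a countable $N \prec (H(\chi),\in,M)$ containing $L$, $a$ and $x$.
The model $N \cap M$ captures $x$ via some $z$, and by elementarity of $N$, so does $M$.

Let $\lambda = |L|$. Cover $L$ by a continuous increasing chain $\Seq{M_i : i < \lambda}$ of such submodels, each of size less than $\lambda$.
Let $z_i(x)$ be the cut via which $M_i$ captures $x$; it is unique by elementarity.
If $i \leq j$ and $z_j(x) \in M_i$, then $k \mapsto z_k(x)$ is constant on $[i,j]$.
So for each limit $j < \lambda$ this function is constant on some $[i,j]$ with $i < j$.
It is also eventually equal to $\hat x$.
It follows that the function changes value only across the elements of
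\[
J(x) = \{i < \lambda : z_i(x) \neq z_{i+1}(x)\},
\]
and that $J(x)$ is finite.
We show by induction on $n$ that all the sets
\[
A_{n,i} = \{x \in L : |J(x) \setminus i| \leq n\} \qquad (i < \lambda)
\]
are $\sigma$-scattered. This is a contradiction, because $L = \bigcup_n A_{n,0}$.

Fix $i$. The sets $I_z = \{x : z_i(x) = z\}$, for $z \in M_i$, partition $L$ into fewer than $\lambda$ convex pieces.
By minimality, any set of fewer than $\lambda$ points of $L$ is $\sigma$-scattered, so the pieces are arranged in a $\sigma$-scattered order.
It therefore suffices to treat each $A_{n,i} \cap I_z$.
At most one $x \in I_z$ has $J(x) \setminus i = \emptyset$, since then $\hat x = z$. This settles the case $n = 0$.
For the other $x \in I_z$, put $j(x) = \min (J(x) \setminus i)$.
Then $j(x)+1$ is the least $k$ such that $M_k$ meets $\hat x \mathbin{\triangle} z$.
Hence $j(x)$ is nondecreasing on the points with $\hat x \subsetneq z$, and nonincreasing on those with $\hat x \supsetneq z$.
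Apart from one point, $A_{n+1,i} \cap I_z$ is thus a well ordered sum followed by a reverse well ordered sum of
subsets of the sets $A_{n,j+1}$. This completes the induction.
\end{proof}

Next we turn to colorings.
A \emph{ladder} in a countable limit ordinal $\delta$ is a cofinal subset of type $\omega$.
Fix a ladder $C_\delta$ in each such $\delta$.
A \emph{coloring} is a function $g : \omega_1 \to 2$.
A function $\psi : \omega_1 \to 2$ \emph{uniformizes} $g$ if, for each limit $\delta$, we have $\psi(\xi) = g(\delta)$ for almost all $\xi \in C_\delta$.

\begin{thm}\cite{DS}\label{weak_diamond}
Assume CH. Suppose that each coloring $g$ is assigned a function $s_g : \omega_1 \to H(\omega_1)$ and a club $E_g \subseteq \omega_1$.
Then there are colorings $g$, $h$ and an ordinal $\delta \in E_g \cap E_h$ such that $s_g \res \delta = s_h \res \delta$ and $g(\delta) \neq h(\delta)$.
In particular, some coloring cannot be uniformized.
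\end{thm}

\noindent
This is a restatement of weak diamond, which says that for each $F : 2^{<\omega_1} \to 2$ there is a $g$ such that,
for all $s \in 2^{\omega_1}$, we have $F(s \res \delta) = g(\delta)$ stationarily often.
To see this, code the values of $s_g$ by consecutive $\omega$-blocks of bits.
If the theorem failed, the rule $F(s_g \res \delta) = 1 - g(\delta)$, for $\delta = \omega \cdot \delta$ in $E_g$, would define a counterexample.
For the last assertion, let $s_g$ uniformize $g$ and let $E_g$ consist of the limit ordinals.

Although $g$ may have no uniformization, it can be generically uniformized along part of an Aronszajn tree $T$.
For $t \in T$ and $\xi \leq \Ht(t)$, let $t \res \xi$ be the node of height $\xi$ below or equal to $t$.

\begin{defn}
Fix a coloring $g$, and let $\varphi$ be a $2$-valued function whose domain includes the strict predecessors of $t \in T$.
We call $t$ \emph{$\varphi$-good} if, for each limit $\delta \leq \Ht(t)$, we have $\varphi(t \res \xi) = g(\delta)$ for almost all $\xi \in C_\delta$.
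\end{defn}

We will avoid adding reals by the usual method.
A \emph{tower} is a continuous increasing chain $\Seq{M_i : i \leq \alpha}$ of models, with $\alpha < \omega_1$,
such that $\Seq{M_j : j \leq i} \in M_{i+1}$ for all $i < \alpha$.
A poset $Q$ is \emph{$(<\!\omega_1)$-proper} if, for each tower with $Q \in M_0$, each $p \in Q \cap M_0$ has an extension which is
$(M_i,Q)$-generic for all $i \leq \alpha$.

Consider triples $(\bar M,\bar Q,\bar p)$ in which $\bar M$ is a countable transitive set satisfying ZFC without the power set axiom,
$\bar Q \in \bar M$ is a poset, and $\bar p \in \bar Q$.
A \emph{completeness system} $\Dbb$ assigns to each triple a nonempty family of sets of $\bar M$-generic filters containing $\bar p$,
such that any countably many sets in the family have a common element.
A poset $Q$ is \emph{$\Dbb$-complete} if the following holds whenever $M$ is a model containing $Q$, $p \in Q \cap M$,
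and $\pi : M \to \bar M$ is the transitive collapse:
there is an $A \in \Dbb(\bar M,\pi(Q),\pi(p))$ such that $\pi^{-1}[G]$ has a lower bound in $Q$ for every $G \in A$.
Such a poset adds no countable sequences of ground model sets.
Every $\sigma$-closed poset is $(<\!\omega_1)$-proper and is $\Dbb$-complete for every $\Dbb$.

\begin{thm}[Shelah; {\cite[V.7.1]{Shelah}, \cite[5.17]{Abraham}}]\label{nnr}
Let $\Dbb$ be a completeness system in the ground model.
If each iterand of a countable support iteration is forced to be $(<\!\omega_1)$-proper and $\Dbb$-complete, then the iteration is proper and adds no reals.
\end{thm}

The next proposition is essentially Moore's \cite{Moore07}. We define the posets and prove it in Section \ref{consistency}.

\begin{prop}\label{poset}
There is a completeness system $\Dbb$, defined by a fixed formula over $H(\omega_1)$, with the following property.
For each Aronszajn tree $T$ and coloring $g$, there is a $(<\!\omega_1)$-proper, $\Dbb$-complete poset $Q_{T,g}$ which
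adds a function $\varphi : T \to 2$ such that every level of $T$ has a $\varphi$-good node.
\end{prop}

\begin{defn}
$\Pfrak$ is the class of two step iterations $P_0 * \dot P_1$ in which $P_0$ is $\sigma$-closed and $\dot P_1$ is forced to be trivial or of the form $Q_{T,g}$.
The axiom $\FA^+(\Pfrak)$ says: given $P \in \Pfrak$, a family of $\aleph_1$ dense subsets of $P$, and a $P$-name $\dot S$ for a stationary subset of $\omega_1$,
there is a filter $G$ meeting the dense sets for which $\{\xi : \exists p \in G\ (p \Vdash \xi \in \dot S)\}$ is stationary.
\end{defn}

\section{An axiomatic analysis of minimal orders}\label{analysis}

Throughout this section we assume CH and $\FA^+(\Pfrak)$, and we suppose that $L$ is minimal.
Let $\bar L$ be the set of all points and all cuts of $L$.

\begin{defn}
$L$ is \emph{tame} if every $\subseteq$-cofinal family of countable subsets of $\bar L$ has a countable subfamily $\mathcal{A}$ such that
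each point of $L$ is captured by some member of $\mathcal{A}$.
\end{defn}

We will show that $L$ is not tame, and then that it is. This contradiction proves Theorem \ref{axiomatic}.

\begin{prop}\label{tame_case}
$L$ is not tame.
\end{prop}

\begin{proof}
Suppose that it is.
Let $P$ consist of the continuous, weakly $\subseteq$-increasing sequences $\Seq{Z_\xi : \xi \leq \alpha}$ of countable subsets of $\bar L$,
where $\alpha < \omega_1$.
Ordered by end extension, $P$ is $\sigma$-closed.
Call a limit ordinal $\delta$ \emph{critical} for a sequence if some $x \in L \cap Z_{\delta+1}$ is captured by $Z_\xi$ for all
sufficiently large $\xi < \delta$, but not by $Z_\delta$.

\begin{claim}
$P$ forces that the generic sequence has stationarily many critical ordinals.
\end{claim}

\begin{proof}
Let $p_0 \in P$ and let $\dot E$ name a club.
By Lemma \ref{converse} there is a model $M$ containing $L$, $p_0$ and $\dot E$ which fails to capture some $x \in L$.
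List the dense open subsets of $P$ in $M$ as $O_n$ $(n < \omega)$.

Suppose $p_n \in M$ is given.
Working in $M$, choose for each cut $z$ an extension $q_z \in O_n$ of $p_n$ all of whose new entries contain $z$.
Consider the countable sets $Z \subseteq \bar L$ which include the last entry of $q_z$ for every cut $z \in Z$.
They form a cofinal family which belongs to $M$.
Tameness gives a countable subfamily, which we may take in $M$, so some such $Z \in M$ captures $x$, say via $z$.
Put $p_{n+1} = q_z \in M$.
Each new entry of $p_{n+1}$ contains $z$ and is included in $Z$, so it captures $x$.

By genericity, $\bigcup_n p_n$ has length $\delta_M$ and its entries have union $M \cap \bar L$.
Append the two entries $M \cap \bar L$ and $(M \cap \bar L) \cup \{x\}$.
The resulting condition forces that $\delta_M$ is critical and lies in $\dot E$.
\end{proof}

Now $\FA^+(\Pfrak)$ gives a continuous sequence $\Seq{Z_\xi : \xi < \omega_1}$ with stationarily many critical ordinals.
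Choose a witness $x_\alpha$ for each critical $\alpha$.
By pressing down, there are a stationary set $S$ of critical ordinals and a $\gamma$ such that $Z_\xi$ captures $x_\alpha$
whenever $\alpha \in S$ and $\gamma < \xi < \alpha$.
Put $Y = L \cap \bigcup_\xi Z_\xi$.

\begin{claim}\label{exact}
Let $M$ be a model containing $L$, $\gamma$, $\Seq{Z_\xi : \xi < \omega_1}$ and $\Seq{x_\alpha : \alpha \in S}$, and suppose $\delta = \delta_M \in S$.
For $\alpha \in S$, the model $M$ captures $x_\alpha$ in $Y$ if and only if $\alpha \neq \delta$.
\end{claim}

\begin{proof}
Note that $Z_\delta \subseteq M$ and $Y \cap M = L \cap Z_\delta$.
If $\alpha < \delta$, then $x_\alpha \in M$.
If $\alpha > \delta$, then $Z_\delta$ captures $x_\alpha$ via some $z$, and $M$ captures it in $Y$ via $z \cap Y$.

Suppose that $M$ captured $x_\delta$ in $Y$ via $w$, so that $w \cap Z_\delta = \hat x_\delta \cap Z_\delta$.
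Then the statement
\[
\text{some cut $z \in Z_\xi$ of $L$ satisfies } z \cap Z_\xi = w \cap Z_\xi
\]
holds for all $\xi$ with $\gamma < \xi < \delta$.
As $w \in M$, it holds by elementarity for all countable $\xi > \gamma$.
For $\xi = \delta$ it says that $Z_\delta$ captures $x_\delta$, which is false.
\end{proof}

Split $S$ into disjoint stationary sets $S_0$ and $S_1$, and put $X = \{x_\alpha : \alpha \in S_0\}$.
Applying Claim \ref{exact} to a model with $X \in M$ and $\delta_M \in S_0$, we see from Lemma \ref{scattered} that $X$ is not $\sigma$-scattered.
So $L$ embeds into $X$, and there is an embedding $f : Y \to Y$ with range included in $X$.
Now apply the claim to a model with $f \in M$ and $\delta = \delta_M \in S_1$.
In $Y$, this model captures every point of $X$ but does not capture $x_\delta$.
Since $f(x_\delta) \in X$, this contradicts Lemma \ref{embedding}(1).
\end{proof}

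For the other half of the argument we first dispose of sets of reals, as in \cite{DM}.

\begin{lem}\label{traces}
The points of $L$ have only countably many traces on any countable set.
\end{lem}

\begin{proof}
Suppose they have uncountably many traces on $\{d_n : n < \omega\} \subseteq L$.
The map $x \mapsto \sum \{2^{-n} : d_n < x\}$ embeds any set of points with distinct traces into $\Rbb$.
By Lemma \ref{short} and minimality, we may assume that $L \subseteq \Rbb$, and then each uncountable subset of $L$ includes a copy of $L$.
Every embedding of $L$ into itself extends to a nondecreasing map $\Rbb \to [-\infty,\infty]$, and by CH there are only $\aleph_1$ such maps.
So we can list the copies of $L$ inside $L$ as $L_\xi$ $(\xi < \omega_1)$.
Recursively choose points $a_\xi, b_\xi \in L_\xi$, all distinct.
The uncountable set $\{a_\xi : \xi < \omega_1\}$ includes no $L_\xi$, a contradiction.
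\end{proof}

\begin{lem}\label{coding}
Suppose $L$ is not tame, and let $g$ be a coloring.
There is a sequence $\Seq{(x_\xi,D_\xi,\varphi_\xi) : \xi < \omega_1}$ such that:
\begin{enumerate}
\item the $x_\xi$ are distinct points of $L$, and the $D_\xi$ are countable subsets of $L$;
\item $\varphi_\xi$ maps $\{\hat x \cap D_\xi : x \in L\}$ into $2$;
\item if $\delta \leq \beta$ and $\delta$ is a limit, then $\varphi_\xi(\hat x_\beta \cap D_\xi) = g(\delta)$ for almost all $\xi \in C_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to add such a sequence by a poset in $\Pfrak$.
Indeed, its proper initial segments will lie in the ground model $V$, using Lemma \ref{traces}, and conditions (1)--(3) concern only these segments.
A filter which decides each of them therefore yields a sequence in $V$.

Let the cofinal family $\mathcal{E}$ witness that $L$ is not tame.
First collapse $\bar L$ to size $\aleph_1$ with countable conditions; the symbol $\bar L$ continues to denote the set from $V$.
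In the extension, write $\bar L$ as the union of a weakly increasing sequence $\Seq{Z_\xi : \xi < \omega_1}$ from $\mathcal{E}$, and put $D_\xi = Z_\xi \cap L$.
Let $T$ consist of the pairs $(\xi, \hat x \cap D_\xi)$ such that $x \in L$ is captured by no $Z_\eta$ with $\eta \leq \xi$.
We say that $x$ \emph{realizes} this pair.
Make $T$ a tree by declaring the predecessors of $(\xi,A)$ to be the pairs $(\eta,A \cap D_\eta)$ for $\eta < \xi$.
Its levels are countable by Lemma \ref{traces}, and nonempty by the choice of $\mathcal{E}$.

We claim that $T$ is Aronszajn.
If $\Seq{(\xi,A_\xi) : \xi < \omega_1}$ is a branch, then $w = \bigcup_\xi A_\xi$ is a cut of $L$ with $w \cap D_\xi = A_\xi$ for all $\xi$.
Hence $w$ agrees on each countable set with the trace of some point.
Moreover $w \notin V$: otherwise $w \in Z_\xi$ for some $\xi$, and $Z_\xi$ captures the points which realize $(\xi,A_\xi)$.
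Now use Silver's splitting argument.
Below a condition forcing these two properties of $\dot w$, build in $V$ conditions $p_s$ and points $a_s$, for $s \in 2^{<\omega}$,
such that $p_{s0}$ and $p_{s1}$ extend $p_s$ and decide ``$a_s \in \dot w$'' in opposite ways.
Put $D = \{a_s : s \in 2^{<\omega}\}$.
For each $r \in 2^\omega$, some lower bound of the $p_{r \res n}$ decides $\dot w \cap D$.
This gives uncountably many traces on $D$, contrary to Lemma \ref{traces}.

Next force with $Q_{T,g}$, obtaining $\varphi : T \to 2$.
Put $\varphi_\xi(A) = \varphi(\xi,A)$ if $(\xi,A) \in T$, and $\varphi_\xi(A) = 0$ for the other traces $A$ on $D_\xi$.
Each $x \in L$ realizes only countably many nodes, since $\hat x$ belongs to some $Z_\xi$.
So we can recursively choose distinct points $x_\beta$ such that $x_\beta$ realizes a $\varphi$-good node of height at least $\beta$.
Then (1)--(3) hold.
\end{proof}

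\begin{prop}
$L$ is tame.
\end{prop}

\begin{proof}
Suppose not.
For each coloring $g$, take a sequence $\Seq{(x^g_\xi,D^g_\xi,\varphi^g_\xi) : \xi < \omega_1}$ from Lemma \ref{coding},
and put $X_g = \{x^g_\xi : \xi < \omega_1\}$.

First let $g$ be a coloring which cannot be uniformized. We claim that $X_g$ is short.
Along a strictly monotone $\omega_1$-sequence from $X_g$, the traces on each countable set $D^g_\xi$ would stabilize, say at $A_\xi$.
For each limit $\delta$, some term $x^g_\beta$ with $\beta \geq \delta$ would have trace $A_\xi$ on $D^g_\xi$ for all $\xi < \delta$.
By Lemma \ref{coding}(3), the function $\xi \mapsto \varphi^g_\xi(A_\xi)$ would then uniformize $g$.
This proves the claim.
By Lemma \ref{short} and minimality, $L$ embeds into $X_g$.
So $L$ is short and has size $\aleph_1$, and we may assume that $L = (\omega_1,<_L)$.

Now let $g$ be arbitrary.
Since $X_g$ is uncountable and short, there is an embedding $f_g : L \to X_g$. Put
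\[
s_g(\xi) = (f_g(\xi), D^g_\xi, \varphi^g_\xi) \in H(\omega_1).
\]
Let $E_g$ be a club of ordinals of the form $\delta_M$, where $M$ is a model containing $L$, $f_g$ and the sequence chosen for $g$.
We show that if $\delta \in E_g$, then $g(\delta)$ can be computed from $s_g \res \delta$ by a rule which does not depend on $g$.
This will contradict Theorem \ref{weak_diamond}.

Take such an $M$ with $\delta_M = \delta$, so that $L \cap M = \delta$.
The point $\delta$ of $L$ is not in $M$, so by Lemma \ref{short} it is not captured by $M$.
By Lemma \ref{embedding}(2), the trace of $f_g(\delta)$ on $M$ is
\[
A = \{y \in \delta : y <_L f_g(a) \text{ for some $a \in \delta$ with } a <_L \delta\},
\]
which is computed from $f_g \res \delta$.
Also $f_g(\delta) \notin M$, so $f_g(\delta) = x^g_\beta$ for some $\beta \geq \delta$.
Since $D^g_\xi \subseteq M$ for $\xi < \delta$, Lemma \ref{coding}(3) shows that $g(\delta)$ is the eventual value of
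$\varphi^g_\xi(A \cap D^g_\xi)$ as $\xi$ runs through $C_\delta$.
\end{proof}

\section{The consistency of the axiom}\label{consistency}

We first prove Proposition \ref{poset}, and then carry out the iteration.
Fix an Aronszajn tree $T$ and a coloring $g$.
For $n \geq 1$, let $T^n$ be the tree of $n$-tuples whose entries lie on a common level of $T$.
A tuple is $\varphi$-good if all of its entries are.
A \emph{promise} is a nonempty downward closed set $W \subseteq T^n$, for some $n$, in which each element has extensions of every greater height.
Any uncountable downward closed subset of $T^n$ includes a promise, namely the set of elements with uncountably many extensions in it.

\begin{defn}
A condition in $Q = Q_{T,g}$ is a triple $p = (\alpha_p,\varphi_p,\Wcal_p)$ such that:
\begin{itemize}
\item $\alpha_p < \omega_1$ and $\varphi_p : T_{<\alpha_p} \to 2$;
\item $\Wcal_p$ is a nonempty countable set of promises, each of which contains a $\varphi_p$-good tuple of height $\alpha_p$.
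\end{itemize}
We put $q \leq p$ if $\varphi_q \supseteq \varphi_p$ and $\Wcal_q \supseteq \Wcal_p$. We call $\alpha_p$ the \emph{height} of $p$.
\end{defn}

We regard $T$, $g$ and the ladders as part of $Q$; formally, they may be attached to each condition.

\begin{lem}\label{extend}
Let $p \in Q$ and $\alpha_p \leq \beta < \omega_1$, and let $h$ be a finite partial function from $T_{<\beta}$ to $2$ which is compatible with $\varphi_p$.
There is a $q \leq p$ of height $\beta$ such that $h \subseteq \varphi_q$, and such that $t \in T_\beta$ is $\varphi_q$-good whenever
$t \res \alpha_p$ is $\varphi_p$-good.
\end{lem}

\begin{proof}
The countably many ladders $C_\delta$ with $\delta \leq \beta$ are almost disjoint, so they can be made disjoint by finite deletions.
Hence there is a $\psi : \beta \to 2$ which equals $g(\delta)$ almost everywhere on each of them.
Extend $\varphi_p \cup h$ by giving each remaining $t \in T_{<\beta}$ the value $\psi(\Ht(t))$, and keep the same promises.
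\end{proof}

Thus the generic function $\varphi$ is total, and since $\Wcal_p$ is never empty, every level has a $\varphi$-good node.

\begin{lem}\label{promise}
Let $O \subseteq Q$ be dense open, let $p \in Q$, and let $\sigma$ be a $\varphi_p$-good tuple of height $\alpha_p$.
There is a countable $\gamma \geq \alpha_p$ such that each tuple $\tau \geq \sigma$ of height $\gamma$ has the following property:
some $q \leq p$ in $O$ has $\alpha_q \leq \Ht(\tau)$ and makes $\tau \res \alpha_q$ good.
\end{lem}

\begin{proof}
Call $\tau \geq \sigma$ \emph{bad} if it lacks this property.
Any tuple between $\sigma$ and a bad tuple is bad.
If the lemma fails, then the downward closure of the set of bad tuples is uncountable, so it includes a promise $W$.
The only element of $W$ of height $\alpha_p$ is $\sigma$, and so $(\alpha_p,\varphi_p,\Wcal_p \cup \{W\})$ is a condition.
Extend it to some $q \in O$.
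Then $W$ contains a $\varphi_q$-good tuple of height $\alpha_q$, and $q$ shows that this tuple is not bad, a contradiction.
\end{proof}

Now fix a model $M$ containing $Q$, and put $\delta = \delta_M$.
A \emph{branch} will mean a cofinal branch $b$ of $T_{<\delta}$, and $b(\xi)$ denotes its node of height $\xi$.
A \emph{request} is a pair $(B,h)$, where $B$ is a finite set of branches and $h$ is a partial function from $\bigcup B$ to $2$
whose restriction to $T_{<\gamma}$ is finite for each $\gamma < \delta$.
A condition $p \in M$ \emph{obeys} the request if $h$ is compatible with $\varphi_p$ and $b(\alpha_p)$ is $\varphi_p$-good for all $b \in B$.

\begin{lem}\label{step}
If $p \in Q \cap M$ obeys $(B,h)$ and $O \in M$ is dense open in $Q$, then some $q \leq p$ in $O \cap M$ obeys $(B,h)$.
\end{lem}

\begin{proof}
We may assume $B \neq \emptyset$.
Take a countable $N \in M$ which is elementary in a sufficiently large $H(\lambda) \in M$ and contains $Q$, $p$ and $O$.
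Put $\nu = N \cap \omega_1 < \delta$.
The function $h \res T_{<\nu}$ is finite, so it lies in $N$.
By Lemma \ref{extend}, some $p' \leq p$ in $N$ obeys the request and has $h \res T_{<\nu} \subseteq \varphi_{p'}$.
Apply Lemma \ref{promise} in $N$ to $p'$ and the tuple $\Seq{b(\alpha_{p'}) : b \in B}$.
The resulting $\gamma$ is in $N$, and hence so is $\Seq{b(\gamma) : b \in B}$.
We obtain a $q \leq p'$ in $O \cap N$ which makes each $b(\alpha_q)$ good.
Since $\alpha_q < \nu$, the function $\varphi_q$ is compatible with $h$.
\end{proof}

A \emph{forecast} $c$ consists of a ladder $C^c$ in $\delta$, a value $e^c \in 2$, and, for each promise $W \in M$ and each $\tau \in W \cap M$,
a tuple $c(W,\tau)$ of branches passing through the respective entries of $\tau$.
It is \emph{true} if $C^c = C_\delta$, $e^c = g(\delta)$, and each $c(W,\tau)$ is the tuple of branches below some element of $W$ of height $\delta$.
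True forecasts exist by the definition of a promise.

Let $G \subseteq Q \cap M$ be directed, with heights cofinal in $\delta$.
Put $\varphi_G = \bigcup_{p \in G} \varphi_p$ and $\Wcal_G = \bigcup_{p \in G} \Wcal_p$.
We say that $G$ \emph{fulfills} $c$ if for each $W \in \Wcal_G$ there is a $\tau \in W \cap M$ such that every branch $b$ in $c(W,\tau)$
consists of $\varphi_G$-good nodes and satisfies $\varphi_G(b(\xi)) = e^c$ for almost all $\xi \in C^c$.
If $G$ fulfills a true forecast, then $(\delta,\varphi_G,\Wcal_G)$ is a condition, and it is a lower bound for $G$.

\begin{lem}\label{fusion}
Fix countably many forecasts, and let $p_0 \in Q \cap M$ obey a request $r_0$.
Consider a recursion in which, at stage $n$, we first enlarge $r_n$ to a request $r_{n+1}$ obeyed by $p_n$,
and then choose any $p_{n+1} \leq p_n$ in $M$ which obeys $r_{n+1}$.
The enlargements can be made so that $\{p_n : n < \omega\}$ fulfills all the forecasts, provided that its heights are cofinal in $\delta$.
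\end{lem}

\begin{proof}
List the pairs $(c,W)$, where $c$ is one of the forecasts and $W \in M$ is a promise, so that each appears infinitely often.
At stage $n$ consider the $n$th pair, and put $r_{n+1} = r_n$ unless $W \in \Wcal_{p_n}$.
In that case let $\tau \in W$ be a $\varphi_{p_n}$-good tuple of height $\alpha_{p_n}$.

We first find $\tau' \geq \tau$ in $W \cap M$ with no entry on a branch of $r_n$.
Fix a coordinate $k$ and a branch $b$ of $r_n$.
The $k$th entries of the extensions of $\tau$ in $W$ form an uncountable subset of the Aronszajn tree $T$, so two of them are incomparable.
By elementarity the two extensions can be taken in $M$, and one of them has its $k$th entry off $b$.
Further extensions keep that entry off $b$, so finitely many such steps produce $\tau'$.

Add the branches of $c(W,\tau')$ to the request.
For each of these branches $b$, and each $\xi \in C^c$ above the height of $\tau'$, assign the value $e^c$ to $b(\xi)$.
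These nodes lie neither on the old branches nor in the domain of $\varphi_{p_n}$, so the result is a request $r_{n+1}$ obeyed by $p_n$.
All later conditions obey it too, so $\tau'$ is the witness required for $c$ and $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poset}]
We begin with completeness.
Start from $p \in Q \cap M$ and the empty request, and use Lemma \ref{step} to meet the $n$th dense open set of $M$ at stage $n$ of Lemma \ref{fusion}.
This shows that any countably many forecasts are fulfilled by a single $M$-generic filter containing $p$.

Forecasts and fulfillment are defined from $M$ and $Q$ alone.
They therefore make sense for any triple $(\bar M,\bar Q,\bar p)$ such that $\bar M$ believes $\bar Q$ to be of the form $Q_{T,g}$.
For each forecast $c$, let $A_c$ be the set of $\bar M$-generic filters which contain $\bar p$ and fulfill $c$.
Let $\Dbb(\bar M,\bar Q,\bar p)$ be the family of the sets $A_c$, provided that it is nonempty and any countably many of its members have a common element.
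For all other triples, let its only member be the set of all $\bar M$-generic filters containing $\bar p$.
This defines a completeness system over $H(\omega_1)$.
By the previous paragraph, the first clause applies to the collapse of $(M,Q,p)$.
The set $A_c$ given by a true forecast then shows that $Q$ is $\Dbb$-complete.

For $(<\!\omega_1)$-properness we prove the following by induction on $\alpha$.
\begin{quote}
Let $\Seq{M_i : i \leq \alpha}$ be a tower with $Q \in M_0$, let $\delta = \delta_{M_\alpha}$, and let $p \in Q \cap M_0$.
Let $F \subseteq T_\delta$ be finite, with $t \res \alpha_p$ good for $\varphi_p$ for all $t \in F$.
Let $h$ be a finite $2$-valued function, defined on strict predecessors of elements of $F$ and compatible with $\varphi_p$.
Then some $q \leq p$ of height $\delta$ is generic over every $M_i$, has $h \subseteq \varphi_q$, and makes the elements of $F$ good.
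\end{quote}
Put $M = M_\alpha$.
Extend $h$ by assigning $g(\delta)$ to $t \res \xi$ for all $t \in F$ and all $\xi \in C_\delta$ above $\alpha_p$ and above the heights occurring in $\dom(h)$.
Together with the branches below $F$, this gives a request $r_0$ which $p$ obeys.
We will apply Lemma \ref{fusion} to $r_0$ and a true forecast.
The resulting lower bound has height $\delta$, extends $h$, and makes the elements of $F$ good, so only genericity has to be arranged.

Observe that if $j \leq i < \alpha$ and $p' \in M_j$ obeys a request $(B,h')$, then $p'$ has an extension in $M_{i+1}$, of height $\nu = \delta_{M_i}$,
which obeys the request and is generic over $M_k$ for $j \leq k \leq i$.
To see this, apply the inductive hypothesis to $\Seq{M_k : j \leq k \leq i}$, $p'$, $\{b(\nu) : b \in B\}$ and $h' \res T_{<\nu}$.
These objects belong to $M_{i+1}$, so the extension can be found there.

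If $\alpha = 0$, put $p_0 = p$.
If $\alpha$ is a successor, use the observation to find a $p_0 \leq p$ in $M$ which obeys $r_0$ and is generic over $M_k$ for all $k < \alpha$.
In either case, use Lemma \ref{step} to choose $p_{n+1}$ in the $n$th dense open set of $M$.
If $\alpha$ is a limit, put $p_0 = p$ and fix $-1 = i_{-1} < i_0 < i_1 < \cdots$ cofinal in $\alpha$.
Use the observation to choose $p_{n+1} \in M_{i_n+1}$, of height $\delta_{M_{i_n}}$, generic over $M_k$ for $i_{n-1} < k \leq i_n$.
The lower bound is then generic over $M_k$ for all $k < \alpha$, and hence over their union $M$.
\end{proof}

The final step is Baumgartner's consistency proof for the Proper Forcing Axiom (see \cite[Ch.~31]{Jech}), restricted to $\Pfrak$.

\begin{thm}\label{iteration}
If $\kappa$ is supercompact, then some forcing extension satisfies CH and $\FA^+(\Pfrak)$.
\end{thm}

\begin{proof}
After a small forcing we may assume CH.
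Let $\ell : \kappa \to V_\kappa$ be a Laver function.
Define a countable support iteration $\Seq{P_\alpha : \alpha \leq \kappa}$ which at stage $\alpha$ forces with $\ell(\alpha)$ if this is a
$P_\alpha$-name for a member of $\Pfrak$, and does nothing otherwise.
Regard each stage as two consecutive iterands.
As long as no reals have been added, the system $\Dbb$ of Proposition \ref{poset} is the one from the ground model.
So by induction and Theorem \ref{nnr}, each $P_\alpha$ is proper and adds no reals.
Thus CH holds in the extension $V[G]$ by $P_\kappa$.

In $V[G]$, let $P \in \Pfrak$, let $\mathcal{O}$ be a family of $\aleph_1$ dense subsets of $P$, and let $\dot S$ be a $P$-name for a stationary subset of $\omega_1$.
Choose a $P_\kappa$-name $\dot P$ for $P$ which is forced to be in $\Pfrak$.
Take a $\lambda$-supercompactness embedding $j : V \to N$, for a sufficiently large $\lambda$, with $j(\ell)(\kappa) = \dot P$.
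By the closure of $N$, the name $\dot P$ is also forced over $N$ to be in $\Pfrak$.
Hence $j(P_\kappa)$ factors in $N$ as $P_\kappa * \dot P * \dot R$ with $\dot R$ proper.
If $K * H$ is $V[G]$-generic for $P * \dot R$, then $j$ lifts to $j : V[G] \to N[G * K * H]$, and $j[K]$ belongs to the target model.
The filter generated by $j[K]$ meets every member of $j(\mathcal{O}) = j[\mathcal{O}]$.
Its interpretation of $j(\dot S)$ includes $\dot S^K$, which is stationary in $N[G * K]$ and remains so after forcing with $R$.
By elementarity, the required filter on $P$ exists in $V[G]$.
\end{proof}

Theorems \ref{axiomatic} and \ref{iteration} together prove Theorem \ref{main}.

\section{Open questions}\label{questions}

The proof of Lemma \ref{coding} applies the forcing axiom to a collapse and a uniformization at the same time.
We do not know whether the two can be separated.

\begin{question}
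Is a minimal non $\sigma$-scattered order excluded by the conjunction of CH, $\FA^+(\sigma\text{-closed})$ and Moore's principle $(\mathrm{A})$?
\end{question}

The argument also does nothing to narrow the gap between a supercompact cardinal and the lower bound found in \cite{CEM}.

\begin{question}
Does a strongly compact cardinal suffice for Theorem \ref{main}?
\end{question}

\end{document}
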